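# The minimax rate of respondent-driven sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In respondent-driven sampling (RDS), suppose that participants refer $m$ others on average and that the network has absolute second eigenvalue at most $\lambda$. When $m\lambda^2>1$, seed bias prevents the standard estimator from converging at the usual rate. We determine the smallest mean squared error that any estimator can guarantee. Up to constants it is $n^{-\gamma}$, where

$$\gamma=\frac{2}{\log m}\operatorname{arccosh}\frac{(m+1)\lambda}{1+m\lambda^2}<1 .$$

So no estimator removes the threshold, but the standard estimator is polynomially suboptimal above it. We also characterize the minimax risk for every referral tree, obtain the $\sqrt n$ rate in block models without observing block labels, and construct asymptotically exact confidence intervals on every fixed non-bipartite network.

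## 1. Model and previous results

We use the standard Markov model of RDS [1–5]. The network is a finite, connected, undirected and possibly weighted graph on $N$ people, with degrees $d(i)$ and mean degree $\bar d$. Its random walk has transition matrix $P$ and stationary law $\pi(i)=d(i)/(N\bar d)$. The *nontrivial* eigenvalues of $P$ are those on $\{f:\pi(f)=0\}$. Each person has an outcome $y(i)\in[0,1]$, and the target is $\mu=N^{-1}\sum_i y(i)$.

The referral tree $T$ has root $o$, $n\ge2$ vertices, height $h$, and $Z_t$ vertices at depth (wave) $t$. We write $|v|$ for the depth of $v$, $v'$ for its parent and $v^{(k)}$ for its ancestor $k$ steps up. The seed is $X_o$, and every other $X_v$ is drawn independently from $P(X_{v'},\cdot)$. The data are $T$ and $(y(X_v),d(X_v))_{v\in T}$.

The best previous results are as follows.

* **The threshold.** Rohe [2] showed that when $m\lambda^2>1$, the averages underlying the Volz–Heckathorn (VH) estimator [7] have variance $n^{-\alpha}$ up to logarithms, where $\alpha=\log_m\lambda^{-2}<1$.
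* **Known covariance.** Roch and Rohe [3] showed that generalized least squares (GLS) has variance $O(1/n)$ for a fixed network and a binary tree. This oracle estimator needs the unknown covariance, and the constant depends on the network. They prove no rate for its feasible versions.
* **Known communities.** Zhang, Rohe and Roch [1] obtained error $O(\sqrt{\log n/n})$ on bounded-degree trees, for a dense block model with observed block labels.
* **Inference.** Li and Rohe [4] proved central limit theorems below the threshold. Yan, Hanlon, Roch and Rohe [5] showed that above it VH has a seed-dependent limit law, while oracle GLS is asymptotically Gaussian under an extra condition on the chain.

Recent simulations by Fellows [6] identify unobserved bottlenecks as the reason that model-based RDS standard errors are too small on real networks. I know of no previous uniform improvement on the VH rate when bottlenecks are unobserved, and of no lower bound for all estimators beyond order $1/n$.

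## 2. Results

Fix $0<\lambda<1$ and $B,\kappa\ge1$. Let $\mathcal C(\lambda,B,\kappa)$ consist of all networks, outcomes and seed laws, with any $N$, such that:

* all nontrivial eigenvalues lie in $[-\lambda,\lambda]$;
* the seed law is at most $B\pi$;
* $\bar d\cdot N^{-1}\sum_i 1/d(i)\le\kappa$.

For example, the seed may be drawn from $\pi$ conditioned on any community of mass at least $1/B$. The minimax risk is

$$\mathcal M(T)=\inf_{\hat\mu}\ \sup_{\mathcal C(\lambda,B,\kappa)}\mathbb E(\hat\mu-\mu)^2 .$$

Let $\Sigma_x=(x^{\operatorname{dist}(u,v)})_{u,v\in T}$, and define the convex program

$$R=R(T,\lambda)=\min_{\sum_v w_v=1}\ \max_{|x|\le\lambda}\ w^\top\Sigma_x w .$$

Taking $x=0$ shows $R\ge 1/n$, and taking $w$ to be a point mass shows $R\le1$. We write $[a/b]$ for the point of $[0,1]$ nearest to $a/b$ if $b>0$, and for $0$ otherwise.

**Theorem 1 (every tree).** For every $T$,

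$$R/200\ \le\ \mathcal M(T)\ \le\ 4B\kappa R .$$

The upper bound is achieved, with the minimizing $w$, by

$$\hat\mu_w=\left[\frac{\sum_v w_v\,y(X_v)/d(X_v)}{\sum_v w_v/d(X_v)}\right].$$

The lower bound already holds for binary outcomes, a uniform seed, and simple regular graphs with at most $(2^{h+1}n)^{C(\lambda)}$ vertices. It also holds for sampling without replacement.

Let $\theta_v$ be the fraction of wave $h$ lying in the subtree of $v$. For real $m>1$, call $T$ **$(m,A)$-balanced** if

$$Z_t\le Am^t\quad\text{and}\quad\sum_{|v|=t}\theta_v^2\le Am^{-t}\qquad(0\le t\le h).$$

Complete $m$-ary trees are balanced with $A=1$. So are Galton–Watson trees with offspring mean $m$ and finite fourth moment, the setting of [2]: almost surely on survival, one finite $A$ works for every height (Section 4).

**Theorem 2 (the minimax rate).** For $(m,A)$-balanced trees, $\mathcal M(T)\asymp n^{-\gamma}$, where

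$$\gamma=\begin{cases}1,& m\lambda^2\le1,\\[1mm] \dfrac{2}{\log m}\operatorname{arccosh}\dfrac{(m+1)\lambda}{1+m\lambda^2},& m\lambda^2>1.\end{cases}$$

The implied constants depend only on $m,A,\lambda,B,\kappa$. If $m\lambda^2>1$, then $\alpha<\gamma<1$.

| $m$ | $\lambda$ | VH exponent $\alpha$ | optimal exponent $\gamma$ |
|---|---|---|---|
| 2 | 0.8 | 0.64 | 0.93 |
| 2 | 0.9 | 0.30 | 0.71 |
| 2 | 0.99 | 0.03 | 0.23 |
| 3 | 0.9 | 0.19 | 0.57 |

Theorems 1 and 2 are the main results. The next theorem shows that the $\sqrt n$ rate returns when there are few bottlenecks, even if they are unobserved.

Let $D_\phi$ be the design effect of oracle GLS for a function $\phi$:

$$D_\phi=n\min_{\sum w_v=1}\operatorname{Var}_\pi\Big(\sum_v w_v\phi(X_v)\Big)\Big/\operatorname{Var}_\pi\phi ,$$

with $D_\phi=1$ for constant $\phi$. Put $D=\max(1,D_{y/d},D_{1/d})$.

**Theorem 3 (no labels and no covariance).** Suppose that $T$ has at most $m\ge 2$ children per vertex, or that it is $(m,A)$-balanced. There is an estimator $\tilde\mu$, using only the data and $m$, such that throughout $\mathcal C(\lambda,B,\kappa)$ and for all $M>0$,

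$$\mathbb P\big(|\tilde\mu-\mu|>M\Lambda/\sqrt n\big)\le C/M+Cn^{-c}$$

in each of the following cases.

(a) At most $r$ distinct nontrivial eigenvalues lie outside $[-\beta,\beta]$, where $0<\beta<m^{-1/2}$, and $\Lambda=C^r$.

(b) $T$ is balanced and $\Lambda=D\log n$.

The constants $C,c>0$ depend only on $m,A,\lambda,B,\kappa$ and, in (a), $\beta$.

Part (a) gives error $O_{\mathbb P}(n^{-1/2})$ under the hypotheses of [1], without the labels or the logarithm. It also covers block models with degrees $\gg\log N$ (Section 5). Part (b) compares a feasible estimator with oracle GLS on every network.

**Theorem 4 (confidence intervals).** Fix a non-bipartite network, a nonconstant $y$ and any seed law. Let $n\to\infty$ along any trees of uniformly bounded degree. There are statistics $\check\mu$ and $\widehat{\mathrm{se}}$, computed from the data alone, such that

$$(\check\mu-\mu)/\widehat{\mathrm{se}}\Rightarrow N(0,1)\qquad\text{and}\qquad\widehat{\mathrm{se}}=O_{\mathbb P}(n^{-1/2}).$$

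By Theorem 2, this cannot hold uniformly over networks above the threshold.

### Three elementary facts

Norms of functions are in $L^2(\pi)$, and $\mathbb E_\pi$ refers to a stationary seed. Put $g=\bar d/d$. Then $\pi(g)=1$, $\pi(yg)=\mu$ and $\|g\|^2\le\kappa$.

First, if $\pi(f)=0$, reversibility gives

$$\mathbb E_\pi\Big(\sum_v w_vf(X_v)\Big)^2=\int w^\top\Sigma_xw\ \nu_f(dx).\tag{1}$$

Here $\nu_f$ is the spectral measure of $f$. It has mass $\|f\|^2$ and is supported on the nontrivial eigenvalues.

Second, $\Sigma_x$ is the covariance of the field $G_o=\xi_o$, $G_v=xG_{v'}+\sqrt{1-x^2}\,\xi_v$, where the $\xi_v$ are independent standard normals. Hence

$$w^\top\Sigma_xw=q_o(x)^2+(1-x^2)\sum_{v\ne o}q_v(x)^2,\qquad q_v(x)=\sum_{u\text{ in the subtree of }v}w_u\,x^{|u|-|v|}.\tag{2}$$

In particular, $\Sigma_x$ is positive definite for $|x|<1$.

Third, for all real $a,b$,

$$|[a/b]-\mu|\le|a-\mu b|+|b-1|.\tag{3}$$

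Indeed, the left side $e$ is at most $1$, which settles the case $b\le0$. If $b>0$, then $eb\le|a-\mu b|$ and $e(1-b)\le|b-1|$.

## 3. Proof of Theorem 1

### Upper bound

Apply (3) with $a=\sum w_v(yg)(X_v)$ and $b=\sum w_vg(X_v)$. The functions $(y-\mu)g$ and $g-1$ are centered and have squared norm at most $\kappa$. The law of the sample is at most $B$ times the stationary law. By (1), both $\mathbb E(a-\mu b)^2$ and $\mathbb E(b-1)^2$ are at most $B\kappa R$. So the risk is at most $4B\kappa R$.

### Lower bound

We first find a hard Gaussian problem, in the spirit of Donoho [8], and then realize it on a finite graph.

**Step 1: a Gaussian pair.** The matrix $\Sigma_x$ is an affine function of $(x,\dots,x^{2h})$. Sion's minimax theorem and Carathéodory's theorem therefore give $k\le2h+1$ points $x_i\in[-\lambda,\lambda]$ and a unit vector $s\in\mathbb R^k$ such that $\Sigma=\sum_i s_i^2\Sigma_{x_i}$ satisfies

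$$R=\min_{\sum w_v=1}w^\top\Sigma w=(\mathbf 1^\top\Sigma^{-1}\mathbf 1)^{-1}.$$

Let the coordinates of $W_v\in\mathbb R^k$ be independent centered Gaussian fields with covariances $\Sigma_{x_i}$. Then $W$ is a tree-indexed Markov chain whose stationary law is the standard Gaussian measure $\omega$. The field $\langle s,W_v\rangle$ has law $N(0,\Sigma)$.

Put $\delta=\sqrt R\in[n^{-1/2},1]$. For $b\in\{0,1\}$, let $y_b(a)=\mathbf 1\{\langle s,a\rangle\le b\delta\}$, and let $\mathbb G_b$ be the law of $(y_b(W_v))_v$. The Kullback–Leibler divergence between $N(0,\Sigma)$ and $N(-\delta\mathbf 1,\Sigma)$ is $1/2$. Pinsker's inequality and concavity of the normal distribution function on $[0,1]$ give

$$\|\mathbb G_0-\mathbb G_1\|_{TV}\le\tfrac12,\qquad\omega(y_0)=\tfrac12,\qquad\omega(y_1)\ge\tfrac12+0.34\,\delta.\tag{4}$$

**Step 2: a finite chain.** Put $\eta=1/(100n)$. Let $\mathcal B\subset\mathbb R^k$ be the centered ball whose radius $\varrho$ satisfies $(1-\lambda)^2\varrho^2=4(k+\log(16/\eta))$. For $\xi\sim\omega$ we have $\mathbb Ee^{|\xi|^2/4}=2^{k/2}$, so $\mathbb P(|\xi|>(1-\lambda)\varrho)\le\eta/16$. Hence $\omega(\mathcal B^c)\le\eta/16$, and a step from any point of $\mathcal B$ leaves $\mathcal B$ with probability at most $\eta/16$.

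Let $\mathsf K$ be the transition density of $W$ with respect to $\omega$. Mehler's formula states that

$$\mathsf K(a,a')=\sum_{\mathbf j\in\mathbb N^k}x^{\mathbf j}\,\mathrm{He}_{\mathbf j}(a)\,\mathrm{He}_{\mathbf j}(a'),$$

where the $\mathrm{He}_{\mathbf j}$ are the orthonormal Hermite polynomials. Define

$$\Gamma(a,a')=(\mathsf K(a,a')-1)\mathbf 1_{\mathcal B}(a)\mathbf 1_{\mathcal B}(a'),\qquad\Psi(a)=\mathbf 1_{\mathcal B}(a)\big(|x^{\mathbf j}|^{1/2}\mathrm{He}_{\mathbf j}(a)\big)_{\mathbf j\ne0}.$$

Then $\Gamma(a,a')=\langle\Psi(a),\mathsf S\Psi(a')\rangle$ for a diagonal matrix $\mathsf S$ of signs. Mehler's formula with parameters $|x_i|$ gives

$$|\Psi|^2\le H:=(1-\lambda^2)^{-k/2}e^{\varrho^2/2}\le(2^{h+1}n)^{C(\lambda)}.$$

Thus $-1\le\Gamma\le H$. The exit estimate gives $|\int\Gamma(a,\cdot)\,d\omega|\le\eta/16$ for all $a$. Orthonormality gives $\|\int\Psi\Psi^\top d\omega\|_{\rm op}\le\lambda$.

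For points $a_1,\dots,a_L$, let $\mathcal G$ be the event that the following hold, the last for both values of $b$:

$$\max_i\Big|\frac1L\sum_j\Gamma(a_i,a_j)\Big|\le\frac\eta8,\qquad\Big\|\frac1L\sum_i\Psi(a_i)\Psi(a_i)^\top\Big\|_{\rm op}\le\lambda\Big(1+\frac\eta2\Big),\qquad\Big|\frac1L\sum_iy_b(a_i)-\omega(y_b)\Big|\le\eta.$$

Take $L$ to be a large fixed power of $H/(\lambda\eta)$, rounded up. We claim that $\mathbb P(\mathcal G)\ge0.99$ whenever at most $n$ points are fixed arbitrarily and the rest are independent with law $\omega$.

The fixed points and the term $j=i$ change each average by $O(nH/L)$. For the first condition, apply Hoeffding's inequality given $a_i$ and take a union bound. For the second, the Hilbert–Schmidt fluctuation has second moment at most $H^2/L$. The third follows from Chebyshev's inequality. This proves the claim.

On $\mathcal G$, write $\Gamma_{ij}=\Gamma(a_i,a_j)$, let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$, and set

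$$P_1=L^{-1}\big(\mathbf 1\mathbf 1^\top+(1-\eta)\Pi\Gamma\Pi\big).$$

This matrix is symmetric with row sums $1$, and its norm on $\mathbf 1^\perp$ is at most $\lambda(1-\eta/2)$. The entries of $\Pi\Gamma\Pi$ and $\Gamma$ differ by at most $3\eta/8$, so

$$LP_1(i,j)\ge(1-\eta)(1+\Gamma_{ij})+\eta/2.$$

**Step 3: a simple regular graph.** Choose $d_0=2^l-1$ within a factor of two of a large fixed power of $L/(\lambda\eta)$. Put $n_{ij}=\lfloor d_0P_1(i,j)\rfloor$ for $i\ne j$, and choose $n_{ii}$ so that every row sums to $d_0$. Then $P_2=(n_{ij}/d_0)$ satisfies $\|P_2-P_1\|_{\rm op}\le2L/d_0$. Its nontrivial eigenvalues therefore lie in $[-\lambda,\lambda]$, and

$$LP_2(i,j)\ge(1-\eta)\,\mathsf K(a_i,a_j)\mathbf 1_{\mathcal B}(a_i)\mathbf 1_{\mathcal B}(a_j).\tag{5}$$

Choose sets $\mathcal S_{ij}=\mathcal S_{ji}\subseteq\mathbb F_2^l\setminus\{0\}$ of sizes $n_{ij}$. On the vertex set $\{1,\dots,L\}\times\mathbb F_2^l$, join $(i,z)$ to $(j,z')$ when $z+z'\in\mathcal S_{ij}$. This graph is simple and $d_0$-regular, and its size is within the stated bound. The first coordinate of its walk is a Markov chain with matrix $P_2$.

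The eigenvalues of the walk are those of the matrices $\big(d_0^{-1}\sum_{z\in\mathcal S_{ij}}\chi(z)\big)_{ij}$, as $\chi$ ranges over the characters of $\mathbb F_2^l$. The trivial character gives $P_2$. For the others, choose the sets at random and apply Hoeffding's inequality for sampling without replacement. A union bound shows that some choice makes every nontrivial character sum at most $1+\sqrt{2d_0\log(4L^2d_0)}$ in absolute value. By the choice of $d_0$, these matrices then have norm at most $\lambda$.

Give $(i,z)$ the outcome $y_b(a_i)$ and use a uniform seed. This yields two members of $\mathcal C(\lambda,1,1)$. Since $\eta\le0.01\delta$, their means satisfy $\mu_0\le\frac12+0.01\delta$ and $\mu_1\ge\frac12+0.33\delta$. All observed degrees equal the nonrandom number $d_0$.

**Step 4: comparison.** Draw the $a_i$ independently from $\omega$. For $F\subseteq\{0,1\}^T$, let $\mathbb P_b(F)$ be the probability that $\mathcal G$ occurs and the observed outcomes lie in $F$. Keep only the samples whose first coordinates $(i_v)$ are distinct. By (5),

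$$\mathbb P_b(F)\ge\frac{(1-\eta)^n}{L^n}\sum_{(i_v)\text{ distinct}}\mathbb E\Big[\mathbf 1_{\mathcal G}\,\mathbf 1_F\big((y_b(a_{i_v}))_v\big)\prod_v\mathbf 1_{\mathcal B}(a_{i_v})\prod_{v\ne o}\mathsf K(a_{i_{v'}},a_{i_v})\Big].$$

The last product changes the law of $(a_{i_v})_v$ to that of $W$ and leaves the other points independent. Each expectation is therefore at least $\mathbb G_b(F)-0.01-n\eta/16$. It follows that $\mathbb P_b(F)\ge0.98\,(\mathbb G_b(F)-0.02)$.

Given any estimator, take $F=\{\hat\mu\ge\frac12+0.17\delta\}$. By (4), $\mathbb P_0(F)+\mathbb P_1(F^c)\ge0.45$. On either event the error is at least $0.16\delta$. So some network has risk at least $\frac12(0.45)(0.16)^2R>R/200$.

In sampling without replacement, each recruit is a uniform unsampled neighbor of the recruiter. On our graphs the two schemes can be coupled to agree except with probability $n^2/d_0\le0.001$. The last bound still holds with $0.448$ in place of $0.45$. ∎

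**Unknown $\lambda$.** Lepski's method [12] removes the need to know $\lambda$ at a logarithmic cost. For $0\le j\le\lceil\log_2n\rceil$, let $\lambda_j$ be the largest number in $[0,1]$ with $R(T,\lambda_j)\le2^j/n$. Let $I_j$ be the interval of radius $\sqrt{2^j/n}\,\log n$ around the corresponding $\hat\mu_w$. Output a point of $\bigcap_{i\ge j}I_i$, for the least $j$ that makes this set nonempty.

By Chebyshev's inequality, every $I_j$ with $\lambda_j\ge\lambda$ contains $\mu$, except with total probability $O(B\kappa/\log n)$. The error is then at most $2\sqrt{2R}\,\log n$.

## 4. Proof of Theorem 2

By Theorem 1 it suffices to estimate $R$. Cauchy–Schwarz and $\sum_{|v|=t}\theta_v=1$ give $Z_t\ge m^t/A$, so $n\asymp m^h$.

### Reduction to wave weights

For $a=(a_0,\dots,a_h)$, define

$$\bar q_s(x)=\sum_{t\ge s}a_tx^{t-s},\qquad V_a(x)=\sum_{s=0}^hm^{-s}\,\bar q_s(x)^2.$$

If $w$ has wave totals $a_t=\sum_{|v|=t}w_v$, then $\sum_{|v|=s}q_v=\bar q_s$. By (2) and Cauchy–Schwarz,

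$$w^\top\Sigma_xw\ge A^{-1}(1-\lambda^2)V_a(x)\qquad(|x|\le\lambda).\tag{6}$$

Conversely, the weights $w_v=a_{|v|}\theta_v$ have $q_v=\theta_v\bar q_{|v|}$, so $w^\top\Sigma_xw\le AV_a(x)$. Therefore

$$R\asymp Y^{-2},\qquad\text{where}\quad Y=\max\Big\{\sum_ta_t:\ V_a\le1\text{ on }[-\lambda,\lambda]\Big\}.\tag{7}$$

### A spectral representation

Let $\mathsf T_t$ and $\mathsf U_t$ be the Chebyshev polynomials of the first and second kind. The $\mathsf U_t$ are orthonormal for $\sigma_0(dz)=\frac2\pi\sqrt{1-z^2}\,dz$ on $[-1,1]$. Put $J(\tau)=(\tau+\tau^{-1})/2$, and for real $\tau$ define

$$\sigma_\tau(dz)=\frac{\sigma_0(dz)}{1-2\tau z+\tau^2}+\mathbf 1_{\{|\tau|>1\}}(1-\tau^{-2})\,\delta_{J(\tau)}(dz).$$

For $\tau\ne0$ these are affine images of Marchenko–Pastur laws. Their use here is a rooted version of the spectral representation of processes on homogeneous trees [9].

**Lemma 5.** Each $\sigma_\tau$ is a probability measure. If $p=\sum_ta_tm^{-t/2}\mathsf U_t$, then

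$$V_a(x)=\int p^2\,d\sigma_{\sqrt m\,x}\qquad\text{and}\qquad\sum_ta_t=\int p\,d\sigma_{\sqrt m}.$$

*Proof.* We first show that $\int\mathsf U_t\,d\sigma_\tau=\tau^t$. For $|\tau|<1$, this follows from the generating function $(1-2\tau z+\tau^2)^{-1}=\sum_t\tau^t\mathsf U_t(z)$. It extends to $|\tau|=1$ by dominated convergence, because $1-2\tau z+\tau^2\ge1-z^2$. For $|\tau|>1$, expansion in $1/\tau$ shows that the continuous part contributes $\tau^{-t-2}$. The atom contributes

$$(1-\tau^{-2})\frac{\tau^{t+1}-\tau^{-t-1}}{\tau-\tau^{-1}}=\tau^t-\tau^{-t-2}.$$

This proves the moment formula, which gives both the total mass and the second identity.

For the first identity, put $b_t=a_tm^{-t/2}$ and $\tau=\sqrt m\,x$. The product rule $\mathsf U_t\mathsf U_{t'}=\sum_{s=0}^{\min(t,t')}\mathsf U_{t+t'-2s}$ gives

$$\int p^2d\sigma_\tau=\sum_{t,t'}b_tb_{t'}\sum_{s\le\min(t,t')}\tau^{t+t'-2s}=\sum_s\Big(\sum_{t\ge s}b_t\tau^{t-s}\Big)^2=V_a(x).\qquad∎$$

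Assume now that $m\lambda^2\ge1$, and put

$$\tau_*=\sqrt m\,\lambda,\qquad\ell=J(\tau_*),\qquad\zeta=\frac{J(\sqrt m)}{\ell}=\frac{(m+1)\lambda}{1+m\lambda^2}>1,\qquad\rho=e^{\operatorname{arccosh}\zeta}.$$

We show that $Y\asymp\rho^h$. Note that $\sigma_{\sqrt m}$ has an atom of mass $1-1/m$ at $\ell\zeta$, and has mass $1/m$ on $[-1,1]$.

### The optimal weights

Take $p(z)=\mathsf T_h(z/\ell)$, which corresponds to

$$a_t=m^{t/2}\int\mathsf T_h(z/\ell)\,\mathsf U_t(z)\,\sigma_0(dz).$$

For $|\tau|\le\tau_*$, the measure $\sigma_\tau$ is supported in $[-\ell,\ell]$, where $|p|\le1$. So $V_a\le1$ on $[-\lambda,\lambda]$. Moreover,

$$\sum_ta_t\ge(1-1/m)\,\mathsf T_h(\zeta)-1/m\ge\tfrac12(1-1/m)\rho^h-1/m.$$

The choice $a=(1,0,\dots,0)$ shows that $Y\ge1$, which covers small $h$. Hence $Y\ge c\rho^h$. For large $h$, the corresponding estimator has the explicit weights $w_v=\theta_va_{|v|}/\sum_ta_t$.

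### No weights do better

Suppose that $V_a\le1$ on $[-\lambda,\lambda]$. Then $\int p^2d\sigma_\tau\le1$ for all $|\tau|\le\tau_*$.

The measure $\sigma_1+\sigma_{-1}$ has density $2/(\pi\sqrt{1-z^2})\ge2/\pi$, so $\int_{-1}^1p^2\,dz\le\pi$. For $1<|\tau|\le\tau_*$, the atom gives $2J'(\tau)\,p(J(\tau))^2\le1$. Integrating in $\tau$ yields $\int_{1<|z|<\ell}p^2\,dz\le\tau_*-1$. Since $\tau_*\le2\ell$ and $\ell\ge1$,

$$\int p(\ell z)^2\,\sigma_0(dz)\le\frac{2(\pi+\tau_*)}{\pi\ell}\le4.$$

Expand $z\mapsto p(\ell z)$ in $\mathsf U_0,\dots,\mathsf U_h$. Cauchy–Schwarz and $0<\mathsf U_t(\zeta)\le\rho^{t+1}/(\rho-\rho^{-1})$ give

$$|p(\ell\zeta)|\le2\Big(\sum_{t\le h}\mathsf U_t(\zeta)^2\Big)^{1/2}\le C\rho^h.$$

The continuous part of $\sigma_{\sqrt m}$ is at most $(\sqrt m-1)^{-2}\sigma_0$, and $\int p^2d\sigma_0\le1$. By Lemma 5, $\sum_ta_t\le C\rho^h$.

### Conclusion

By (7), $R\asymp\rho^{-2h}\asymp n^{-2\log\rho/\log m}$, which is the stated rate. At $m\lambda^2=1$ we have $\rho=\sqrt m$, so $R\asymp1/n$. The same holds for smaller $\lambda$, because $R$ is nondecreasing in $\lambda$ and at least $1/n$.

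If $m\lambda^2>1$, then $\ell>1$, so $\rho<\sqrt m$ and $\gamma<1$. The inequality $\zeta>J(1/\lambda)$ rearranges to $(1-\lambda^2)(m\lambda^2-1)>0$. Hence $\rho>1/\lambda$ and $\gamma>\alpha$. ∎

**Galton–Watson trees are balanced.** On survival, the martingale $Z_t/m^t$ has a positive finite limit, so it is bounded above and away from zero. Let $W_v^*$ be the supremum of the corresponding martingale in the subtree of $v$. The fourth moment assumption and Doob's inequality give $\mathbb E(W_o^*)^4<\infty$. For all $h\ge t$,

$$m^t\sum_{|v|=t}\theta_v^2\le(m^h/Z_h)^2\cdot m^{-t}\sum_{|v|=t}(W_v^*)^2.$$

The second factor differs from $(Z_t/m^t)\,\mathbb E(W_o^*)^2$ by a variable with second moment $O(m^{-t})$. These moments are summable, so that factor is almost surely bounded in $t$.

## 5. Proof of Theorem 3

### The estimator

Let $\Omega$ be the last wave in the balanced case, and all of $T$ otherwise. Let $\theta_k(u)$ be the fraction of $v\in\Omega$ with $v^{(k)}=u$. After enlarging $A$ by a constant factor,

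$$\sum_u\theta_k(u)^2\le\min(1,\,Am^k/n)\qquad(k\ge0).\tag{8}$$

For balanced trees this follows from the definition. For trees with at most $m$ children per vertex it holds with $A=1$, because $\theta_k(u)\le m^k/n$.

Put $S_k(\phi)=\sum_u\theta_k(u)\phi(X_u)$, which is zero for $k>h$. Let $c_k=\min((k+1)^2,h+1)$, so that $\sum_{k\le h}1/c_k\le3$. A *filter* is a vector $Q=(Q_0,\dots,Q_h)$ with sum $1$. For real $z$, define

$$\varepsilon_j=\sum_kQ_kS_{j+k}(\phi-z),\qquad\Phi_\phi(z,Q)=\sum_{k=0}^hc_km^kQ_k^2+n\sum_{j=0}^h\frac{\varepsilon_j^2}{c_jm^j}.$$

Choose $(\hat z,\hat Q)$ at which $\Phi_\phi$ is at most twice its infimum, which is positive, and put $\mathcal E(\phi)=\hat z$. For fixed $z$ the minimization is a constrained ridge regression. With $s=S_0(g)$, define

$$\tilde\mu=\big[\mathcal E(yg/s)\,/\,\mathcal E(g/s)\big].$$

This uses only observed quantities, because $g/s=d^{-1}/S_0(d^{-1})$.

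### A deterministic inequality

The next lemma uses the fact that filters commute, a device from adaptive denoising [10].

**Lemma 6.** There is $c>0$ such that, for every $(z,Q)$ with $\Phi:=\Phi_\phi(z,Q)\le c\sqrt n$, we have $|\mathcal E(\phi)-z|\le3\Phi/\sqrt n$.

*Proof.* Let $\hat\varepsilon_j$ and $\hat\Phi\le2\Phi$ be the residuals and the objective at $(\hat z,\hat Q)$. Then

$$\sum_j\hat Q_j\varepsilon_j-\sum_kQ_k\hat\varepsilon_k=(\hat z-z)\sum_{j,k}\hat Q_jQ_kS_{j+k}(1).$$

By Cauchy–Schwarz, the left side is at most $(\Phi\hat\Phi/n)^{1/2}$ in absolute value. By (8),

$$0\le1-S_l(1)=\sum_{k<l}\theta_k(o)\le Cm^{l/2}/\sqrt n.$$

Also $\sum_k|Q_k|m^{k/2}\le\sqrt{3\Phi}$, and likewise for $\hat Q$. So the double sum differs from $1$ by at most $C\Phi/\sqrt n$, which is at most $1/2$ for small $c$. ∎

Suppose that $|s-1|\le1/2$. Then $\Phi_{\phi/s}(z/s,Q)\le4\Phi_\phi(z,Q)$. Apply Lemma 6, and then (3) with $a=s\,\mathcal E(yg/s)$ and $b=s\,\mathcal E(g/s)$. For any filters $Q,Q'$ this gives

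$$|\tilde\mu-\mu|\le\frac C{\sqrt n}\big(\Phi_{yg}(\mu,Q)+\Phi_g(1,Q')\big).\tag{9}$$

If the smallness condition of Lemma 6 fails, (9) still holds, because its left side is at most $1$.

### A moment bound

Let $\phi\in\{yg,g\}$, $z=\pi(\phi)$ and $f=\phi-z$. For a deterministic filter $Q$, put

$$p_k(x)=\sum_{i\le k}Q_ix^{k-i},\qquad\psi_k=p_k(P)f,\qquad p_{-1}=0.$$

Define $\Delta_u(\psi)=\psi(X_u)-P\psi(X_{u'})$ for $u\ne o$, and $\Delta_o(\psi)=\psi(X_o)$. These variables are orthogonal, and $\mathbb E\Delta_u(\psi)^2\le B\|\psi\|^2$. Since $Q_k=p_k-xp_{k-1}$,

$$\varepsilon_j=\sum_{k=0}^h\big(S_{j+k}(\psi_k)-S_{j+k+1}(P\psi_k)\big)=\sum_{k=0}^h\sum_u\theta_{j+k}(u)\Delta_u(\psi_k).$$

Minkowski's inequality and (8) give

$$(\mathbb E\varepsilon_j^2)^{1/2}\le\sqrt B\sum_k\min(1,Am^{j+k}/n)^{1/2}\|\psi_k\|,\tag{10}$$

and therefore

$$\mathbb E\,\Phi_\phi(\pi(\phi),Q)\le\sum_kc_km^kQ_k^2+3AB\Big(\sum_km^{k/2}\|\psi_k\|\Big)^2.\tag{11}$$

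Take $\phi=g$, $j=0$ and $Q=(1,0,\dots,0)$ in (10). Then $\varepsilon_0=s-1$ and $\|\psi_k\|\le\sqrt\kappa\lambda^k$. Splitting the sum at $k=\frac12\log_mn$ shows that $\mathbb P(|s-1|>1/2)\le Cn^{-c}$.

By (9) and Markov's inequality, it remains to find filters for which (11) is $O(\Lambda)$.

**Case (a).** If $r>h$, then $n\le Cm^r$ and the claim is trivial. Otherwise we cancel the exceptional eigenvalues, as in [3]. We may assume there are exactly $r$ of them, say $x_1,\dots,x_r$. Choose $Q$ supported on $\{0,\dots,r\}$ with

$$p_r(x)=\prod_{i=1}^r\frac{x-x_i}{1-x_i}.\tag{12}$$

Then $\sum_k|Q_k|\le C_r:=(2/(1-\lambda))^r$. For $k\ge r$ we have $p_k=x^{k-r}p_r$, which vanishes at every $x_i$. Hence $\|\psi_k\|\le\sqrt\kappa\,C_r\,\beta^{\max(k-r,0)}$ for all $k$. Since $\beta\sqrt m<1$, the bound (11) is at most $C^{r+1}$.

**Case (b).** If $\phi$ is constant, take $Q=(1,0,\dots,0)$. Otherwise let $a_t$ be the wave totals of the oracle GLS weights, and put $Q_k=a_{h-k}$. Then $p_k=\bar q_{h-k}$. With $\nu=\nu_f/\|f\|^2$, relations (1) and (6) give

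$$\sum_km^k\int p_k^2\,d\nu=m^h\int V_a\,d\nu\le CD.$$

Integrating $Q_k^2\le2p_k^2+2p_{k-1}^2$ against $\nu$ also gives $\sum_km^kQ_k^2\le CD$. By Cauchy–Schwarz, (11) is at most $C(h+1)D=O(D\log n)$. ∎

### Application to block models

Consider a degree-corrected block model with $K$ blocks whose expected degrees are comparable and $\gg\log N$. The walk on the expected adjacency matrix has rank at most $K$. Assume that its nontrivial eigenvalues are bounded away from $\pm1$.

For graphs with independent edges and minimum expected degree $d_*\gg\log N$, the ordered eigenvalues of $P$ are uniformly within $O_{\mathbb P}(\sqrt{\log N/d_*})$ of those of that walk [11, Theorem 2]. The degrees concentrate by Chernoff's bound, so $\kappa$ is bounded. With high probability, case (a) therefore applies with $r=K-1$.

In the dense model of [1], the seed may be arbitrary. There, with high probability, $g$ is bounded and $P(i,\cdot)\le B\pi$ for every $i$, with $B$ constant. Every non-root sample then has law at most $B\pi$, so only the root term in (10) changes. That term satisfies

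$$|\psi_k(X_o)|\le|Q_k|\,\|f\|_\infty+\sqrt B\,\|\psi_{k-1}\|,$$

which leads to the same final bounds.

## 6. Proof of Theorem 4

### The estimator

We adapt the modified Yule–Walker equations of time series analysis. Put $\phi=(y/d,1/d)$ and $\phi_{v,k}=\phi(X_{v^{(k)}})$.

For $l\ge0$ and $0\le j,k\le l$, let $\hat C^{(l)}_{jk}$ be the empirical covariance of $\phi_{v,l+j}$ and $\phi_{v,k}$ over $\{v:|v|\ge2l\}$, summed over the two coordinates. Let $\hat r$ be the least $l$ with $|\det\hat C^{(l)}|\le1/\log n$. Solve

$$\sum_{k=0}^{\hat r}\hat C^{(\hat r)}_{jk}\hat Q_k=0\quad(0\le j<\hat r),\qquad\sum_k\hat Q_k=1.\tag{13}$$

For $|v|\ge2\hat r$, put $(a_v,b_v)=\sum_k\hat Q_k\phi_{v,k}$. Summing over these vertices, define

$$\check\mu=\frac{\sum a_v}{\sum b_v},\qquad\hat e_v=a_v-\check\mu b_v,\qquad\widehat{\mathrm{se}}^{\,2}=\frac{\sum_{\operatorname{dist}(u,v)\le2\hat r}\hat e_u\hat e_v}{(\sum b_v)^2}.$$

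The proof shows that these are well defined with probability tending to one. Constants in this section may depend on the network, the outcome and the degree bound.

**Step 1: a law of large numbers.** Let $F_v$ be uniformly bounded functions of the samples within a fixed distance of $v$. Then

$$n^{-1}\sum_v(F_v-\mathbb E_\pi F_v)=O_{\mathbb P}(n^{-c}).\tag{14}$$

To see this, note that under stationarity the covariance of $F_u$ and $F_v$ decays exponentially in $\operatorname{dist}(u,v)$, by the Markov property. For small $c'>0$, each vertex has only $O(\sqrt n)$ vertices within distance $c'\log n$. So the variance of the average is polynomially small. Finally, any seed law is at most $\pi/\min_i\pi(i)$.

**Step 2: the order and the filter.** Let $\nu$ be the sum of the spectral measures of the two coordinates of $\phi^0=\phi-\pi(\phi)$. It has $r\ge1$ atoms, say $x_1,\dots,x_r$. By (14),

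$$\hat C^{(l)}_{jk}=\int x^{l+j-k}\,d\nu+O_{\mathbb P}(n^{-c}).$$

Up to the order of its columns, the limit is the Gram matrix of $1,x,\dots,x^l$ in $L^2(\nu)$. It is nonsingular exactly when $l<r$. Hence $\mathbb P(\hat r=r)\to1$.

The limit of the system (13) says that $p_r(x)=\sum_kQ_kx^{r-k}$ vanishes at every $x_i$ and that $p_r(1)=1$. This square system has the unique solution (12), so it is nonsingular.

Put $\eta_v=\sum_kQ_k\phi^0(X_{v^{(k)}})$. Since $p_r(P)\phi^0=0$, this vector has mean zero given all samples other than those at strict descendants of $v^{(r)}$. For each $j<r$, the bounded variables $\eta_v\cdot\phi^0(X_{v^{(r+j)}})$ are therefore centered, and they are uncorrelated at distances greater than $2r$. The same holds for the $\eta_v$ themselves. Their averages are thus $O_{\mathbb P}(n^{-1/2})$.

It follows that $Q$ satisfies (13) up to $O_{\mathbb P}(n^{-1/2})$, and so $\hat Q-Q=O_{\mathbb P}(n^{-1/2})$.

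**Step 3: linearization.** Let $f=(y-\mu)/d$, which is a nonzero linear combination of the coordinates of $\phi^0$. Put $e_v=\sum_kQ_kf(X_{v^{(k)}})$ and $s_n^2=\mathbb E_\pi(\sum e_v)^2$. Step 2 and (14) give

$$(\check\mu-\mu)\sum b_v=\sum e_v+\sum_k(\hat Q_k-Q_k)\sum_vf(X_{v^{(k)}})=\sum e_v+o_{\mathbb P}(\sqrt n).$$

They also give $n^{-1}\sum b_v\to1/\bar d$ and $\max_v|\hat e_v-e_v|\to0$ in probability. The $e_v$ are uncorrelated beyond distance $2r$, so by (14) the numerator of $\widehat{\mathrm{se}}^{\,2}$ is $s_n^2+o_{\mathbb P}(n)$.

It remains to prove that $s_n^2\asymp n$ and that $\sum e_v/s_n\Rightarrow N(0,1)$.

**Step 4: the martingale.** Telescoping as in Section 5 gives $e_v=\sum_{k<r}\Delta_{v^{(k)}}(p_k(P)f)$. Hence $\sum e_v=\sum_{u\ne o}\Delta_u(\chi_u)$ for deterministic, centered and uniformly bounded functions $\chi_u$. The spectral gap gives

$$s_n^2=\sum_u\big(\|\chi_u\|^2-\|P\chi_u\|^2\big)\asymp\sum_u\|\chi_u\|^2.$$

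For $|u|\ge2r$ we have $\chi_u=\sum_{k<r}n_k(u)\,p_k(P)f$, where $n_k(u)$ counts the descendants $k$ levels below $u$. Two kinds of vertex each contribute a fixed positive amount:

* If $u$ is a leaf, then $\chi_u=Q_0f\ne0$.
* If $n_k(u)=1$ for all $k<r$, then $(I-P)\chi_u=f\ne0$, because $p_r+(1-x)\sum_{k<r}p_k=1$.

Every other vertex lies fewer than $r$ steps above a leaf or a branching vertex, and there are fewer branching vertices than leaves. So the two kinds include at least $n/(2r+1)$ vertices. Only $O(1)$ of them have depth below $2r$. Thus $s_n^2\asymp n$.

In breadth-first order, the $\Delta_u(\chi_u)$ are bounded martingale differences. By (14), their conditional variances sum to $s_n^2+o_{\mathbb P}(n)$. The martingale central limit theorem completes the proof. ∎

## 7. Scope

As in [1–5], the upper bounds assume sampling with replacement, correctly reported degrees, and a tree that does not depend on who is sampled. The lower bound also covers sampling without replacement. For balanced trees it uses populations polynomially larger than the sample, so it does not settle the case of a large sampling fraction. I have not shown that the dependence on $r$ or $D$ in Theorem 3 is optimal. Theorem 4 is asymptotic for a fixed network and gives no finite-sample guarantee.
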